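\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\divg}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\hP}{\hat{\mathbb{P}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\Large\bfseries Brownian bridges, Fermi bridges and the cut locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
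\noindent We study the weight in Thompson's formula for the heat kernel integrated over a submanifold. We show that on every complete Riemannian manifold the formula holds without limits, as an identity between measures on paths. We then find the exact exponent at which the localized moments of the weight become infinite. It is $1+\sqrt H$, where $H$ is the best constant in a Hardy inequality associated with the cut locus. On a compact manifold this exponent is always $2$ and the variance is always infinite, and we compute the rate at which it diverges.
\end{abstract}

\section*{Introduction}

The drift of a Brownian bridge on a Riemannian manifold is rarely known explicitly. One can instead run a process with an explicit drift and correct its law by a weight. Whether this works up to the terminal time, and how well, depends on the moments of the weight. We determine the critical moment for the Fermi bridge.

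Throughout, $N$ is a non-empty smooth submanifold of codimension $k\geq1$, embedded as a closed subset of a complete connected Riemannian manifold $M$ of dimension $m$. We set
\[
r:=d(\cdot,N),\qquad h:=\tfrac12r^2,\qquad q_t:=(2\pi t)^{-\frac k2}e^{-h/t},\qquad p^M_t(x,N):=\int_Np^M_t(x,z)\,d\vol_N(z),
\]
where $p^M$ is the minimal heat kernel of $\frac12\triangle$. The \textit{Fermi bridge} from $x$ to $N$ in time $T$ is the diffusion with generator $\frac12\triangle-(T-t)^{-1}\nabla h$. Denote its law by $\hP^{x,T}$. Extending a formula of Elworthy and Truman \cite{ET} beyond the cut locus, Thompson \cite[Theorems~4.1 and~4.2]{T3} proved that
\begin{equation}\label{eq:thompson}
p^M_T(x,N)=q_T(x)\lim_{D\uparrow M}\lim_{t\uparrow T}\hE^{x,T}[W_t;\,t<\tau_D],\qquad
W_t:=\exp\left[\int_0^t\frac{r(X_s)}{T-s}(d\mathbf A_s+d\mathbf L_s)\right].
\end{equation}
Here $\tau_D$ is the exit time from a regular domain $D$, the process $\mathbf A$ is built from the Jacobian of the normal exponential map and $\mathbf L$ is the geometric local time on the cut locus.

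Conditions under which the limit can be taken inside the expectation, involving the sign of the curvature and polarity of the cut locus, appear in \cite[Appendix~C.2]{T1}; see the account in \cite{JS2}. When $N$ is a point, Jensen and Sommer \cite{JS1} removed the limit by adapting the Euclidean argument of Delyon and Hu \cite{DH}, assuming non-explosion and a Lyapunov condition. Li \cite{Li} showed how easily equivalence of bridge measures is lost at the terminal time. Ruzayqat and Awadelkarim \cite{RA} recently showed that the weights of Euclidean guided processes can have infinite variance when the diffusion coefficient is not constant. We know of no earlier determination of the higher moments of the weight in the presence of a cut locus.

Section \ref{sec:fermi} contains preliminaries. In Section \ref{sec:reversal} we show that weighting by the \textit{square} of $W_t$ and reversing time turns the Fermi bridge into a diffusion repelled from $N$. For compact $M$ this gives the identity
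\begin{equation}\label{eq:introidentity}
\int_M\hE^{x,T}[W_t^2]\,dx=\left(\frac T{T-t}\right)^k\vol(M).
\end{equation}
In Section \ref{sec:formula} we deduce, with no further hypothesis on $M$ or $N$, that
\[
p^M_T(x,N)=q_T(x)\,\hE^{x,T}[W],
\]
where $W:=W_T$ on bounded paths and $W:=0$ on all others. More generally, Theorem \ref{th:formula} identifies $W$, up to normalization, as the density of the Brownian bridge to $N$ on the whole of $[0,T]$.

Our main result, Theorem \ref{th:main}, is proved in Section \ref{sec:exponent}. Denote by $\zeta_0(y)$ the shortest supergradient of $h$ at $y$ and set $V:=r^2-\|\zeta_0\|^2$. This function is positive exactly at the points joined to $N$ by more than one minimizing geodesic. Denote by $H$ the best constant, possibly infinite, in the Hardy inequality
\begin{equation}\label{eq:hardy}
H\int_0^\infty\frac{V(\gamma(s))}{s^2}\,ds\leq\int_0^\infty\|\dot\gamma(s)\|^2ds
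\end{equation}
for curves of finite energy starting on $N$. We prove that the critical exponent of $W$ is
\[
p_c=1+\sqrt H.
\]
That is, for $p<p_c$ the $p$th moment of $W$ over the paths confined to $D$ is finite for every $D$, while for $p>p_c$ it is infinite for every large $D$. Some localization is necessary, since $p^M_T(x,N)$ itself can be infinite. One always has $p_c\geq2$, with equality if $r$ has a critical point off $N$, and $p_c=\infty$ if and only if the cut locus is empty. The proof combines the forward and backward martingales of Lyons and Zheng \cite{LZ} with an exponential weight in the manner of Davies \cite{Da}. Related asymptotics for local times on the real line were obtained by Kulik and Sobolieva \cite{KS}.

In Section \ref{sec:compact} we settle the case $p=p_c$ for compact $M$, by proving that
\[
\int_M\hE^{x,T}[W^2;\,W\leq\lambda]\,dx\sim\vol\{\xi\in TN^\perp:\Phi(\xi)\leq1\}\,(T\log\lambda)^k
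\]
as $\lambda\uparrow\infty$, where $\Phi$ is an explicit integral along the gradient flow of $h$. It follows that $W$ has a finite $p$th moment if and only if $p<2$, for every compact $M$ and all $N$, $x$ and $T$. The consequence for Monte Carlo methods is given in Subsection \ref{ss:apps}. For non-compact $M$ the localized moments of order $p_c$ can be finite, by Example \ref{ex:hyperbola}, and we do not have a general criterion for that single exponent.

\section{Fermi Bridges}\label{sec:fermi}

The letter $D$ denotes a regular domain, that is, a relatively compact connected open set with smooth boundary. We allow $D=M$ if $M$ is compact. The Dirichlet heat kernel $p^D$ is extended by zero and $dx$ denotes Riemannian volume. Positive constants $c$ and $C$ may change from line to line and may depend on $M$, $N$, $D$, $T$ and the exponents involved.

\subsection{The Distance Function}

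For $y\in M$ consider the geodesics $[0,1]\to M$ from $N$ to $y$ of length $r(y)$, and denote by $\partial h(y)$ the convex hull of their terminal velocities. We use the following standard facts, for which see \cite{ACNS,MM,T2}. The map $\partial h$ has compact values and closed graph. The function $h$ is locally semiconcave with superdifferential $\partial h$, so there exists $\rho_0>0$ such that
\begin{equation}\label{eq:semiconcave}
h(\exp_yv)\leq h(y)+\langle\zeta,v\rangle+C\|v\|^2
\end{equation}
for $y\in\overline D$, $\zeta\in\partial h(y)$ and $\|v\|\leq\rho_0$. The cut locus $\Cut(N)$ is the closure of the set where $\partial h$ is not a singleton. It has measure zero and does not meet $N$. Off $\Cut(N)$, denote by $\Theta$ the Jacobian determinant of the normal exponential map, regarded as a function on $M$. There $h$ and $\log\Theta$ are smooth, $\Theta|_N=1$ and
\begin{equation}\label{eq:eikonal}
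\|\nabla h\|^2=2h,\qquad\triangle h=k+\langle\nabla h,\nabla\log\Theta\rangle.
\end{equation}
Our processes spend zero time on $\Cut(N)$, where we set $\nabla h:=0$.

\subsection{The Weight}

Denote by $X$ the coordinate process on the space of possibly exploding paths indexed by $[0,T)$, by $\mathcal F_t$ its filtration and by $\Pb^x$ the law of Brownian motion from $x$. For an open set $U$, denote by $\tau_U$ the exit time and by $\Omega_U$ the event that $X_t\in U$ for all $t<T$. We write $\langle Z,dX\rangle$ for the It\^o differential of a vector field $Z$ along $X$ and $\mathcal E(G):=\exp[G-\frac12\langle G\rangle]$.

The It\^o formula for $r(X)$, due to Le and Barden \cite{LB} and stated for submanifolds in \cite[Section~2]{T2}, gives under $\Pb^x$ and up to explosion
\begin{equation}\label{eq:ito}
dh(X_t)=\langle\nabla h,dX_t\rangle+\tfrac k2\,dt-d\K_t,\qquad d\K_t:=r(X_t)(d\mathbf A_t+d\mathbf L_t).
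\end{equation}
Here $r(X_t)\,d\mathbf A_t=-\frac12\langle\nabla h,\nabla\log\Theta\rangle(X_t)\,dt$, while $\mathbf L$ is continuous, non-decreasing and increases only on $\Cut(N)$. Thus $\log W_t=\int_0^t(T-s)^{-1}d\K_s$.

Choose smooth functions $h_j\to h$ locally uniformly, whose gradients are locally uniformly bounded and converge to $\nabla h$ off $\Cut(N)$. Comparing \eqref{eq:ito} with It\^o's formula for $h_j$ shows that
\begin{equation}\label{eq:approx}
\K_t=\lim_{j\to\infty}\frac12\int_0^t(k-\triangle h_j)(X_s)\,ds
\end{equation}
locally uniformly in probability. So $\K$ is an additive functional of the path. By \eqref{eq:semiconcave} and \eqref{eq:eikonal} we have $d\K_t\geq-C\,dt$ before $\tau_D$, and therefore
\begin{equation}\label{eq:crude}
\left(\frac{T-t}T\right)^C\leq W_t\leq\exp\left[\frac{\K_t+Ct}{T-t}\right]\qquad\text{on }\{t\leq\tau_D\}.
\end{equation}

By \eqref{eq:eikonal} and \eqref{eq:ito} we have, as in the proof of \cite[Theorem~4.1]{T3},
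\begin{equation}\label{eq:density}
\mathcal E\left(-\int\frac{\langle\nabla h,dX_s\rangle}{T-s}\right)_t=\frac{q_{T-t}(X_t)}{q_T(x)W_t}.
\end{equation}
Stopped at $\tau_D$, this is the density process of $\hP^{x,T}$ with respect to $\Pb^x$. Hence
\begin{equation}\label{eq:girsanov}
q_T(x)\,\hE^{x,T}[W_tF;\,t<\tau_D]=\E^x[q_{T-t}(X_t)F;\,t<\tau_D]
\end{equation}
for $t<T$ and $\mathcal F_t$-measurable $F\geq0$. Under $\hP^{x,T}$ and given $\mathcal F_t$, the remaining path is a Fermi bridge from $X_t$ in time $T-t$, whose own weight is $W_{t+\cdot}/W_t$. Under $\hP^{y,u}$ all notation refers to the terminal time $u$.

\subsection{Behaviour Near the Submanifold}

Given $D$, fix $\delta>0$ such that $\overline D\cap\{r\leq\delta\}$ does not meet $\Cut(N)$ and set $O:=D\cap\{r<\delta\}$.

\begin{lemma}\label{lem:late}
Suppose that $x\in D$ and $0<u\leq T$. Then
\[
\hP^{x,T}\{r(X_s)\geq\delta\text{ for some }s\in[T-u,T)\text{ with }s<\tau_D\}\leq Ce^{-\delta^2/(4u)}.
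\]
\end{lemma}

\begin{proof}
By \eqref{eq:density}, the process $W_s/q_{T-s}(X_s)$ stopped at $\tau_D$ is a positive $\hP^{x,T}$-martingale, with initial value at most $C$. On the event in question, \eqref{eq:crude} shows that it reaches the level
\[
\inf_{0<v\leq u}c\,v^Ce^{\delta^2/(2v)}\geq c\,e^{\delta^2/(4u)}.
\]
Now apply the maximal inequality.
\end{proof}

\begin{lemma}\label{lem:tube}
Suppose that $p\geq1$. Then $\hE^{y,u}[W_t^p;\,t<\tau_O]\leq C$ for all $y\in O$ and $0\leq t<u\leq T$.
\end{lemma}

\begin{proof}
Applying It\^o's formula to $\log\Theta$ under $\hP^{y,u}$ gives, for $t<\tau_O$,
\begin{equation}\label{eq:tube}
W_t^2=\frac{\Theta(X_t)}{\Theta(y)}\exp\left[-G_t-\frac12\int_0^t\triangle\log\Theta(X_s)\,ds\right],
\end{equation}
where $G$ is a martingale with $d\langle G\rangle_t=\|\nabla\log\Theta\|^2dt$. The function $\log\Theta$ and its derivatives are bounded on $O$, so the lemma follows.
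\end{proof}

Since $\triangle h$ is bounded above on $D\setminus\Cut(N)$, the radial estimate \cite[Corollary~3.2]{T3} applies. It gives $\hE^{x,T}[r(X_t);\,t<\tau_D]\leq C\sqrt{T-t}$, so that
\begin{equation}\label{eq:drift}
\int_0^{T\wedge\tau_D}\frac{r(X_s)}{T-s}\,ds<\infty
\end{equation}
almost surely. By Lemma \ref{lem:late}, almost every path in $\Omega_D$ eventually remains in $O$, where $|d\K_s|\leq Cr(X_s)\,ds$. So on the set $\Omega_*:=\bigcup_D\Omega_D$ of bounded paths the integral in
\[
W:=\exp\left[\int_0^T\frac{r(X_s)}{T-s}(d\mathbf A_s+d\mathbf L_s)\right]
\]
converges absolutely, almost surely, and $0<W<\infty$. Off $\Omega_*$ we set $W:=0$.

\section{Time Reversal and the Second Moment}\label{sec:reversal}

On paths indexed by a compact time interval, denote by $\Pb^D$ the finite measure obtained by starting Brownian motion from $\one_D\,dx$ and retaining only the paths which stay in $D$. It is invariant under time reversal, since $p^D$ is symmetric. By \eqref{eq:approx}, reversal carries the measure $d\K$ of a path to the measure $d\K$ of the reversed path.

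For $0<\epsilon<T$ set $Y_u:=X_{T-u}$, where $u\in[\epsilon,T]$. Then $\log W_{T-\epsilon}$ is equal to
\[
S:=\int_\epsilon^T\frac{d\K_u(Y)}u
\]
and \eqref{eq:girsanov} gives, for $a\geq0$ and measurable $F\geq0$,
\begin{equation}\label{eq:reversed}
\int_D\hE^{x,T}\left[W_{T-\epsilon}^{1+a}F(Y);\,T-\epsilon<\tau_D\right]dx=\E^D\left[e^{aS}\,\frac{q_\epsilon(Y_\epsilon)}{q_T(Y_T)}\,F(Y)\right].
\end{equation}
On the right-hand side $Y$ is a Brownian motion in its own time $u$. Now denote by $\check\Pb^{y,\epsilon}$ the law of the diffusion which starts from $y$ at time $\epsilon$ and has generator $\frac12\triangle+u^{-1}\nabla h$.

\begin{theorem}\label{th:duality}
Suppose that $0<\epsilon<T$ and that $F\geq0$ is measurable. Then
\[
\int_D\hE^{x,T}\left[W_{T-\epsilon}^2F(Y);\,T-\epsilon<\tau_D\right]dx=\left(\frac T\epsilon\right)^k\int_D\check\E^{y,\epsilon}\left[F(Y);\,Y([\epsilon,T])\subset D\right]dy.
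\]
In particular, \eqref{eq:introidentity} holds if $M$ is compact.
\end{theorem}

\begin{proof}
Applying \eqref{eq:ito} to $h(Y_u)/u$ yields
\begin{equation}\label{eq:S}
S=\frac{h(Y_\epsilon)}\epsilon-\frac{h(Y_T)}T+\frac k2\log\frac T\epsilon+\int_\epsilon^T\frac{\langle\nabla h,dY_u\rangle}u-\int_\epsilon^T\frac{h(Y_u)}{u^2}\,du.
\end{equation}
Since $\|\nabla h\|^2=2h$, this says that
\[
e^S\,\frac{q_\epsilon(Y_\epsilon)}{q_T(Y_T)}=\left(\frac T\epsilon\right)^k\mathcal E\left(\int_\epsilon^{\cdot}\frac{\langle\nabla h,dY_u\rangle}u\right)_T.
\]
Substitute this into \eqref{eq:reversed} with $a=1$ and use Girsanov's theorem.
\end{proof}

The next lemma converts estimates integrated over $x$ into pointwise ones.

\begin{lemma}\label{lem:transfer}
Suppose that $p\geq1$ and $x\in D$. Then $\hE^{x,T}[W_t^p;\,t<\tau_D]\leq C$ for $t\leq T/2$ and
\[
\hE^{x,T}\left[W_{T/2}^p\,f(X_{T/2});\,T/2<\tau_D\right]\leq C\int_Df(y)\,dy
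\]
for all measurable $f\geq0$.
\end{lemma}

\begin{proof}
Set $P_tf(x):=\E^x[e^{\theta\K_t}f(X_t);\,t<\tau_D]$ with $\theta:=2(p-1)/T$. By \eqref{eq:girsanov} and \eqref{eq:crude}, the two expectations are at most $CP_t1(x)$ and $CP_{T/2}f(x)$. By \eqref{eq:ito}, the process $\K_{t\wedge\tau_D}$ differs by a bounded amount from a martingale with bounded quadratic variation. So it has exponential moments of all orders, uniformly in $x$ and $t$, which proves the first claim.

Since $p^D_{T/4}$ is bounded, the Cauchy-Schwarz inequality now gives $\sup_DP_{T/4}f\leq C\|f\|_{L^2(D)}$. The operator $P_{T/4}$ is symmetric, by time reversal, so $\|P_{T/4}f\|_{L^2(D)}\leq C\|f\|_{L^1(D)}$ by duality. The second claim follows because $P_{T/2}=P_{T/4}P_{T/4}$.
\end{proof}

For fixed $x\in D$ define
\[
\mu_p(u):=\sup_{0\leq t\leq T-u}\hE^{x,T}[W_t^p;\,t<\tau_D]\geq1.
\]
Lemma \ref{lem:transfer}, the Markov property at time $T/2$ and Theorem \ref{th:duality} with terminal time $T/2$ imply
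\begin{equation}\label{eq:mu2}
\mu_2(u)\leq Cu^{-k}.
\end{equation}

\begin{proposition}\label{prop:growth}
Suppose that $p>1$ and that $u\log\mu_p(u)\to0$ as $u\downarrow0$. Then
\[
\sup_{t<T}\hE^{x,T}[W_t^{p'};\,t<\tau_D]<\infty
\]
for all $0<p'<p$. In particular, by \eqref{eq:mu2}, this holds for all $0<p'<2$.
\end{proposition}

\begin{proof}
For large $\lambda$ set $u:=\delta^2/(4p\log\lambda)$. We claim that
\[
\hE^{x,T}[W_t^p;\,W_t\leq\lambda,\,t<\tau_D]\leq C\mu_p(u)
\]
for all $t<T$. This is clear if $t\leq T-u$. Otherwise, the paths which stay in $O$ during $[T-u,t]$ contribute at most $C\mu_p(u)$, by the Markov property and Lemma \ref{lem:tube}. The remaining paths contribute at most $C\lambda^pe^{-\delta^2/(4u)}=C$, by Lemma \ref{lem:late}. This proves the claim.

By hypothesis $\mu_p(u)=\lambda^{o(1)}$. So the event $\{2^j<W_t\leq2^{j+1}\}$ contributes at most $2^{-j(p-p')+o(j)}$ to the moment of order $p'$, uniformly in $t$, and these bounds are summable.
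\end{proof}

\section{Heat Kernel Formula}\label{sec:formula}

Denote by $\Pb^{x,z;T}$ the law of the Brownian bridge from $x$ to a point $z$. On any complete manifold it is carried by continuous paths on $[0,T]$ ending at $z$ (see \cite{Gu}), which we identify with their restrictions to $[0,T)$. The Markov property and the Dynkin-Hunt formula for $p^D$ give
\begin{equation}\label{eq:pinned}
p^M_T(x,z)\,\E^{x,z;T}[F;\,X([0,T])\subset D]=\E^x[F\,p^D_{T-t}(X_t,z);\,t<\tau_D]
\end{equation}
for $t<T$ and bounded $\mathcal F_t$-measurable $F$.

\begin{theorem}\label{th:formula}
Suppose that $x\in M$ and $T>0$. Then $\hP^{x,T}$-almost every bounded path converges to a point of $N$ as $t\uparrow T$, and
\begin{equation}\label{eq:formula}
\int_Np^M_T(x,z)\,\E^{x,z;T}[F]\,d\vol_N(z)=q_T(x)\,\hE^{x,T}[WF]
\end{equation}
for every measurable function $F\geq0$ of the whole path. In particular
\[
p^M_T(x,N)=q_T(x)\,\hE^{x,T}[W].
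\]
Moreover $p^D_T(x,N)=q_T(x)\,\hE^{x,T}[W;\,\Omega_D]$ for every regular domain $D$.
\end{theorem}

\begin{proof}
Suppose that $x\in D$, that $t<s<T$ and that $F\geq0$ is bounded and $\mathcal F_t$-measurable. By \eqref{eq:girsanov},
\[
q_T(x)\,\hE^{x,T}[W_sF;\,s<\tau_D]=\E^x\left[F\int_Dp^D_{s-t}(X_t,y)q_{T-s}(y)\,dy;\,t<\tau_D\right].
\]
Let $s\uparrow T$. The variables $\one_{\{s<\tau_D\}}W_s$ converge almost surely to $\one_{\Omega_D}W$ and are uniformly integrable, by Proposition \ref{prop:growth}. In Fermi coordinates one sees that $q_u(y)\,dy$ converges vaguely to $\vol_N$ as $u\downarrow0$. Since $p^D$ is jointly continuous for positive times and has compact support in space, we obtain
\[
q_T(x)\,\hE^{x,T}[WF;\,\Omega_D]=\E^x[F\,p^D_{T-t}(X_t,N);\,t<\tau_D].
\]
Taking $t=0$ and $F=1$ gives the formula for $p^D_T(x,N)$. By \eqref{eq:pinned}, the finite measures
\[
q_T(x)\one_{\Omega_D}W\,\hP^{x,T}\qquad\text{and}\qquad\one_{\{X([0,T])\subset D\}}\int_Np^M_T(x,z)\,\Pb^{x,z;T}\,d\vol_N(z)
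\]
agree on the algebra $\bigcup_{t<T}\mathcal F_t$, so they are equal. Letting $D$ increase to $M$ gives \eqref{eq:formula}. The first assertion follows from \eqref{eq:formula}, since $W>0$ almost surely on $\Omega_*$.
\end{proof}

If $p^M_T(x,N)<\infty$ then the left-hand side of \eqref{eq:formula}, divided by $p^M_T(x,N)$, defines the law $\Pb^{x;N,T}$ of the Brownian bridge to $N$.

\begin{corollary}
Suppose that $p^M_T(x,N)<\infty$. Then $\Pb^{x;N,T}$ is equivalent to the restriction of $\hP^{x,T}$ to $\Omega_*$, and under $\Pb^{x;N,T}$ the coordinate process is a semimartingale on $[0,T]$.
\end{corollary}

\begin{proof}
The equivalence is immediate from \eqref{eq:formula}. By \eqref{eq:drift}, the process stopped at $\tau_D$ is a semimartingale on $[0,T]$ under $\hP^{x,T}$, hence also under $\Pb^{x;N,T}$. Under the latter measure almost every path lies in $D$ once $D$ is large enough, so the result follows by localization.
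\end{proof}

The semimartingale property was proved by G\"uneysu \cite{Gu} when $N$ is a point. It was proved in \cite[Section~6]{T3} for compact $N$, assuming bounded curvature and positive injectivity radius, and was expected there to hold without curvature assumptions.

Note that $\hP^{x,T}(\Omega_*)=1$ if $M$ is compact. The same is true if $N$ is compact and $\triangle h\leq C(1+h)$ off the cut locus, since $e^{-Ct}(1+h(X_t))$ is then a positive local supermartingale.

\section{The Critical Exponent}\label{sec:exponent}

Recall that $\zeta_0(y)$ is the element of least norm in $\partial h(y)$ and that $V=2h-\|\zeta_0\|^2\geq0$. Since $\partial h$ has closed graph, $V$ is upper semicontinuous and $\zeta_0$ is Borel. Every $\zeta\in\partial h(y)$ satisfies $\|\zeta\|^2\leq2h(y)$ and $\langle\zeta,\zeta_0(y)\rangle\geq\|\zeta_0(y)\|^2$, and therefore
\begin{equation}\label{eq:radius}
\|\zeta-\zeta_0(y)\|^2\leq V(y).
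\end{equation}
In Euclidean space, $\sqrt{V(y)}$ is the radius of the smallest ball containing the points of $N$ nearest to $y$, a function used by Lieutier \cite{Lie} to study the medial axis.

Denote by $\Gamma$ the set of locally absolutely continuous curves $\gamma:[0,\infty)\to M$ with $\gamma(0)\in N$ and $\int_0^\infty\|\dot\gamma\|^2ds<\infty$.

\begin{theorem}\label{th:main}
Suppose that $N$ is any closed embedded submanifold of positive codimension in a complete connected Riemannian manifold $M$. Denote by $H$ the supremum of the constants for which \eqref{eq:hardy} holds for all $\gamma\in\Gamma$ and set $p_c:=1+\sqrt H$. Then for all $x\in M$ and $T>0$ the following hold.
\begin{description}
\item[(i)] If $1\leq p<p_c$ then for every regular domain $D$ we have $\hE^{x,T}[W^p;\,\Omega_D]<\infty$, and $\one_{\{t<\tau_D\}}W_t$ converges to $\one_{\Omega_D}W$ in $L^p(\hP^{x,T})$ as $t\uparrow T$.
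\item[(ii)] If $p>p_c$ then $\hE^{x,T}[W^p;\,\Omega_D]=\infty$ for every sufficiently large regular domain $D$.
\end{description}
\end{theorem}

\subsection{Finite Moments}

Part (i) is a consequence of the following local statement, applied with $p-1<a\leq\sqrt H$.

\begin{proposition}\label{prop:upper}
Suppose that $x\in D$, that $a>0$ and that
\begin{equation}\label{eq:localhardy}
a^2\int_0^\infty\frac{(\one_{\overline D}V)(\gamma(s))}{s^2}\,ds\leq\int_0^\infty\|\dot\gamma(s)\|^2ds
\end{equation}
for all $\gamma\in\Gamma$. Then $\sup_{t<T}\hE^{x,T}[W_t^p;\,t<\tau_D]<\infty$ for all $0<p<1+a$.
\end{proposition}

\begin{proof}
Fix $\eta>0$, on which constants may now depend. We first construct a smooth function $\Psi$ and a smooth vector field $\Xi$ such that
\begin{equation}\label{eq:subsolution}
\Psi\leq h+\eta,\qquad\|\nabla\Psi\|^2+a^2\|\nabla h-\Xi\|^2\leq2\Psi+2\eta
\end{equation}
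on $\overline D\setminus\Cut(N)$. We then use them to estimate $\mu_{1+a}$.

\textit{Step 1: the function.} Choose continuous compactly supported functions $V_j$ decreasing to the upper semicontinuous function $\one_{\overline D}V$ and set
\[
\Psi_j(y):=\frac12\sup_{\gamma(1)=y}\int_1^\infty\left(\frac{a^2V_j(\gamma(s))}{s^2}-\|\dot\gamma(s)\|^2\right)ds,
\]
the supremum being over curves of finite energy. Then $0\leq\Psi_j\leq\frac12a^2\sup V_1$. By scaling, the same problem started at time $s_0$ has value $\Psi_j/s_0$. Hence
\begin{equation}\label{eq:dpp}
\Psi_j(\gamma(1))\geq\frac12\int_1^{s_0}\left(\frac{a^2V_j(\gamma(s))}{s^2}-\|\dot\gamma(s)\|^2\right)ds+\frac{\Psi_j(\gamma(s_0))}{s_0}
\end{equation}
for all $\gamma$ and $s_0>1$. Taking unit speed minimizing geodesics in \eqref{eq:dpp} shows that $\Psi_j$ is Lipschitz. At a point $y$ of differentiability, take the geodesic with initial velocity $\nabla\Psi_j(y)$ and differentiate at $s_0=1$. This gives
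\[
\|\nabla\Psi_j\|^2\leq2\Psi_j-a^2V_j\qquad\text{almost everywhere.}
\]

We claim that $\limsup_j\max_{\overline D}(\Psi_j-h)\leq0$. Choose points $y_j$ attaining the maxima and curves $\gamma_j$ from $y_j$ which are optimal to within $1/j$. Their energies are bounded, since $\Psi_j\geq0$. So every subsequence has a further subsequence converging locally uniformly to a curve $\gamma$, starting at some $y\in\overline D$. Along it, $\limsup_jV_j(\gamma_j(s))\leq(\one_{\overline D}V)(\gamma(s))$ for each $s$. Fatou's lemma and the lower semicontinuity of the energy give
\[
\limsup_j\Psi_j(y_j)\leq\frac12\int_1^\infty\left(\frac{a^2(\one_{\overline D}V)(\gamma(s))}{s^2}-\|\dot\gamma(s)\|^2\right)ds\leq h(y).
\]
The last inequality is \eqref{eq:localhardy}, applied to $\gamma$ extended over $[0,1]$ by a minimizing geodesic from $N$ to $y$, which has energy $2h(y)$. This proves the claim.

Fix $j$ with $\Psi_j\leq h+\eta/2$ on $\overline D$. Since $2\Psi_j-a^2V_j$ is continuous, mollifying $\Psi_j$ in finitely many charts and using a partition of unity gives a smooth $\Psi$ with
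\[
\Psi\leq h+\eta,\qquad\|\nabla\Psi\|^2+a^2V_j\leq2\Psi+\eta\qquad\text{on }\overline D.
\]

\textit{Step 2: the vector field.} For $y\in\overline D$ extend $\zeta_0(y)$ to a smooth vector field $\Xi_y$. By \eqref{eq:radius}, the closed graph property and the continuity of $V_j$, we have $a^2\|\nabla h-\Xi_y\|^2\leq a^2V_j+\eta$ near $y$, off the cut locus. This inequality is preserved under convex combinations of the fields. A partition of unity therefore gives a smooth $\Xi$ satisfying it on $\overline D\setminus\Cut(N)$, and \eqref{eq:subsolution} follows.

\textit{Step 3: the estimate.} We work under $\Pb^D$, with the path $Y$ indexed by $[\epsilon,T]$. For a vector field $Z$, denote by $I^+(Z)$ the It\^o integral of $u^{-1}Z(Y_u)$ along $Y$ and by $I^-(Z)$ its It\^o integral along the reversed path. Stratonovich line integrals are limits of integrals along geodesic interpolations (see \cite[Chapter~VII]{Em}), so they change sign under reversal. Hence
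\[
I^\pm(Z)=\pm\int_\epsilon^T\frac{\langle Z,\circ\,dY_u\rangle}u-\frac12\int_\epsilon^T\frac{\divg Z(Y_u)}u\,du
\]
for smooth $Z$. Applying \eqref{eq:ito} in both directions of time gives
\[
I^\pm(\nabla h)=\pm\int_\epsilon^T\frac{dh(Y_u)}u+S-\frac k2\log\frac T\epsilon.
\]
Set $G^\pm:=I^\pm(a(\nabla h-\Xi)\pm\nabla\Psi)$. Adding, and integrating by parts in $\int u^{-1}d\Psi(Y_u)$, we find
\[
\frac{G^++G^-}2=aS+\frac{\Psi(Y_T)}T-\frac{\Psi(Y_\epsilon)}\epsilon+\int_\epsilon^T\frac{\Psi(Y_u)}{u^2}\,du+\frac a2\int_\epsilon^T\frac{\divg\Xi(Y_u)-k}u\,du.
\]
By the parallelogram law and \eqref{eq:subsolution},
\[
\frac{\langle G^+\rangle+\langle G^-\rangle}4=\frac12\int_\epsilon^T\frac{(a^2\|\nabla h-\Xi\|^2+\|\nabla\Psi\|^2)(Y_u)}{u^2}\,du\leq\int_\epsilon^T\frac{\Psi(Y_u)}{u^2}\,du+\frac\eta\epsilon.
\]
Subtracting and using $\Psi\leq h+\eta$ gives
\[
e^{aS}\,\frac{q_\epsilon(Y_\epsilon)}{q_T(Y_T)}\leq C\epsilon^{-C}e^{2\eta/\epsilon}\sqrt{\mathcal E(G^+)\,\mathcal E(G^-)}.
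\]
Each $\mathcal E(G^\pm)$ is the terminal value of an exponential martingale in its own direction of time, so $\E^D[\mathcal E(G^\pm)]\leq\vol(D)$. By \eqref{eq:reversed} and the Cauchy-Schwarz inequality,
\[
\int_D\hE^{y,T}\left[W_{T-\epsilon}^{1+a};\,T-\epsilon<\tau_D\right]dy\leq C\epsilon^{-C}e^{2\eta/\epsilon}.
\]
Using this with terminal time $T/2$, together with Lemma \ref{lem:transfer}, gives $\mu_{1+a}(u)\leq Cu^{-C}e^{2\eta/u}$. Since $\eta$ was arbitrary, Proposition \ref{prop:growth} completes the proof.
\end{proof}

\subsection{Infinite Moments}

For part (ii) we force the reversed path to follow a curve which violates the Hardy inequality. The required drift is discontinuous, but semiconcavity makes it stable under small noise.

Suppose that $a>0$ and that $\gamma:[1,\ell]\to D$ has finite energy. Write
\begin{equation}\label{eq:control}
\dot\gamma(s)=\frac as\,\zeta(s)+w(s),
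\end{equation}
where $\zeta(s)\in\partial h(\gamma(s))$ is measurable. Fix $\rho\in(0,\rho_0]$ smaller than the injectivity radius on $\overline D$ and smaller than the distance from $\gamma$ to $M\setminus D$. On the ball $B(\gamma(s),\rho)$ denote by $\tilde w_s$ the radial parallel translate of $w(s)$ and set $b_s:=as^{-1}\nabla h+\tilde w_s$.

\begin{lemma}\label{lem:noise}
Suppose that $0<\epsilon<\rho^2$ and that $Z$ is a diffusion with generator $\frac\epsilon2\triangle+b_s$ and $d(Z_1,\gamma(1))\leq\sqrt\epsilon$. Denote by $\tau$ the first time at which $d(Z_s,\gamma(s))=\rho$. Then
\[
\E\left[d^2(Z_{s\wedge\tau},\gamma(s\wedge\tau))\right]\leq C\epsilon
\]
for all $s\in[1,\ell]$, with $C$ independent of $\epsilon$ and $Z_1$. In particular $\Pb\{\tau\leq\ell\}\leq C\epsilon$.
\end{lemma}

\begin{proof}
Set $v:=\exp_{Z_s}^{-1}\gamma(s)$ and $v':=\exp_{\gamma(s)}^{-1}Z_s$. Before $\tau$, the drift of $\frac12d^2(Z_s,\gamma(s))$ is at most
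\[
C\epsilon-\langle b_s,v\rangle-\langle\dot\gamma(s),v'\rangle.
\]
The terms involving $w$ cancel, because $v$ is the parallel translate of $-v'$. Adding the inequalities \eqref{eq:semiconcave} at $Z_s$ and at $\gamma(s)$ gives $-\langle\nabla h,v\rangle-\langle\zeta(s),v'\rangle\leq Cd^2(Z_s,\gamma(s))$. Now apply Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Set $a:=p-1$. Since $a^2>H$, some $\gamma\in\Gamma$ satisfies $a^2\int V(\gamma)s^{-2}ds>\int\|\dot\gamma\|^2ds$. This remains true if the curve first waits at $z:=\gamma(0)$ for a short time, by monotone convergence. It is also unaffected by linear changes of time. So we may assume that $\gamma(1)=z\in N$ and that, for some $\ell>1$,
\[
g:=\frac12\int_1^\ell\left(\frac{a^2V(\gamma(s))}{s^2}-\|\dot\gamma(s)\|^2\right)ds>0.
\]
Let $D$ be any regular domain containing $x$ and $\gamma([1,\ell])$. Use the notation above with $\zeta(s):=\zeta_0(\gamma(s))$. Wherever $\gamma$ and $h\circ\gamma$ are both differentiable, \eqref{eq:semiconcave} applied to left and right difference quotients gives $(h\circ\gamma)'=\langle\zeta,\dot\gamma\rangle$. Expanding $\|w\|^2$ by \eqref{eq:control} therefore shows that
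\begin{equation}\label{eq:g}
g=\int_1^\ell\left(\frac{a^2h(\gamma(s))}{s^2}-\frac{\|w(s)\|^2}2\right)ds-a\int_1^\ell\frac{dh(\gamma(s))}s.
\end{equation}

For small $\epsilon$ set $B_\epsilon:=B(z,\sqrt\epsilon)$. The standard near-diagonal bound $p^D_\epsilon\geq c\epsilon^{-m/2}$ on $B_\epsilon\times B_\epsilon$ gives $p^D_\epsilon(y,N)\geq c\,q_\epsilon(y)$ for $y\in B_\epsilon$. So $\hE^{y,\epsilon}[W^p;\,\Omega_D]\geq c$ for these $y$, by Theorem \ref{th:formula} and Jensen's inequality. Also $q_\epsilon\geq c$ on $B_\epsilon$. The Markov property and \eqref{eq:girsanov} now give
\[
\hE^{x,T}[W^p;\,\Omega_D]\geq c\,\E^x\left[W_{T-\epsilon}^a;\,X_{T-\epsilon}\in B_\epsilon,\,T-\epsilon<\tau_D\right].
\]
Next apply the Markov property at time $T-\ell\epsilon$. We have $W_{T-\ell\epsilon}\geq c\epsilon^C$, by \eqref{eq:crude}, and $p^D_{T-\ell\epsilon}(x,\cdot)\geq c$ on $B(\gamma(\ell),\rho)$. Reversing the remaining piece of path, we obtain
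\begin{equation}\label{eq:lower}
\hE^{x,T}[W^p;\,\Omega_D]\geq c\epsilon^C\int_{B_\epsilon}\E^y\left[e^{aS'};\,\tau>\ell\right]dy,\qquad S':=\int_\epsilon^{\ell\epsilon}\frac{d\K_u(Y)}u.
\end{equation}
Here $Y$ is a Brownian motion starting from $y$ at time $\epsilon$, and $\tau$ is defined as in Lemma \ref{lem:noise} for $Z_s:=Y_{\epsilon s}$.

Denote by $\mathbb Q$ the Girsanov transform which gives $Z$ the drift $b$ up to time $\tau\wedge\ell$. On $\{\tau>\ell\}$ we have
\[
\epsilon\log\frac{d\mathbb Q}{d\Pb^y}=\int_1^\ell\langle b_s,dZ_s\rangle-\frac12\int_1^\ell\|b_s\|^2ds,\qquad
\epsilon S'=\int_1^\ell\frac{\langle\nabla h,dZ_s\rangle-dh(Z_s)}s+\frac{k\epsilon}2\log\ell,
\]
the second formula by \eqref{eq:ito}. Since $\frac12\|b_s\|^2-\langle\tilde w_s,b_s\rangle=a^2s^{-2}h-\frac12\|w(s)\|^2$, it follows that
\[
\epsilon\left(aS'-\log\frac{d\mathbb Q}{d\Pb^y}\right)=\int_1^\ell\left(\frac{a^2h(Z_s)}{s^2}-\frac{\|w(s)\|^2}2\right)ds-a\int_1^\ell\frac{dh(Z_s)}s-G+O(\epsilon),
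\]
where $G:=\int_1^{\tau\wedge\ell}\langle\tilde w_s,dZ_s-b_s\,ds\rangle$ has mean zero and variance $O(\epsilon)$ under $\mathbb Q$. Integrate the term in $dh(Z_s)$ by parts. Lemma \ref{lem:noise} and \eqref{eq:g} then show that $\mathbb Q\{\tau>\ell\}\to1$ and that the right-hand side converges to $g$ in $\mathbb Q$-probability, uniformly in $y\in B_\epsilon$. Hence $\E^y[e^{aS'};\,\tau>\ell]\geq\frac12e^{g/(2\epsilon)}$ for small $\epsilon$. Letting $\epsilon\downarrow0$ in \eqref{eq:lower} completes the proof.
\end{proof}

\subsection{Values of the Exponent}

A point $y\notin N$ is \textit{critical} for $r$, in the sense of Grove and Shiohama, if $0\in\partial h(y)$.

\begin{corollary}\label{cor:values}
We always have $p_c\geq2$, and $p_c=\infty$ if and only if $\Cut(N)$ is empty. If $r$ has a critical point then $p_c=2$. In particular, $p_c=2$ whenever $N$ is compact and $M$ is not diffeomorphic to the normal bundle of $N$.
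\end{corollary}

\begin{proof}
Proposition \ref{prop:growth}, Fatou's lemma and Theorem \ref{th:main}(ii) give $p_c\geq2$. The curve which follows a minimizing geodesic from $N$ to $y$ in unit time and then stops shows that $H\leq2h(y)/V(y)$ whenever $V(y)>0$. So $H=\infty$ if and only if $V$ vanishes identically, which means that $\Cut(N)$ is empty. At a critical point $V=2h$, so $H\leq1$. Finally, if $N$ is compact and $r$ has no critical point then $M$ is diffeomorphic to the normal bundle of $N$; see \cite{Gr}.
\end{proof}

\begin{example}\label{ex:hyperbola}
Suppose that $\theta\in(0,\pi/2)$ satisfies $\sin^4\theta\geq\frac12$ and that $N\subset\mathbb R^2$ is the branch of a hyperbola given by $y_2=(1+y_1^2\cot^2\theta)^{1/2}$. Then
\[
p_c=1+\frac1{\sin2\theta}.
\]
Indeed, the cut locus consists of the points $(0,t)$ with $t\geq t_0:=\sec^2\theta$. Their nearest points on $N$ have height $t\cos^2\theta$, so that
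\[
V(0,t)=\tfrac14(t^2-t_0^2)\sin^22\theta,\qquad r^2(0,t)\geq t^2\sin^4\theta\geq\tfrac12t^2.
\]
Suppose that $\gamma\in\Gamma$ first meets the cut locus at time $s_0$. Expanding $\int(\dot\gamma_2-\gamma_2/(2s))^2ds\geq0$ gives the second of the inequalities
\[
\int_0^\infty\|\dot\gamma\|^2ds\geq\frac{\gamma_2(s_0)^2}{2s_0}+\int_{s_0}^\infty\dot\gamma_2^2\,ds\geq\frac14\int_{s_0}^\infty\frac{\gamma_2^2}{s^2}\,ds,
\]
so $H\geq\sin^{-2}2\theta$. The curves which reach $(0,t_0)$ at time $1$ and then equal $(0,t_0\sqrt{s\wedge\ell})$ give the opposite inequality as $\ell\uparrow\infty$. On a bounded part of the cut locus, $(t^2-t_0^2)/t^2$ is bounded away from $1$. So \eqref{eq:localhardy} holds with some $a>\sqrt H$, and in this example $\hE^{x,T}[W^{p_c};\,\Omega_D]$ is finite for every $D$.
\end{example}

\section{Asymptotic Relation on Compact Manifolds}\label{sec:compact}

In this section $M$ is compact and $D=M$, so that $p_c=2$ and $O=\{r<\delta\}$. For $\xi\in TN^\perp$ denote by $\gamma_\xi$ the locally Lipschitz curve on $[0,\infty)$ which equals $\exp(s\xi)$ for small $s$ and satisfies
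\[
s\,\dot\gamma_\xi(s)\in\partial h(\gamma_\xi(s))
\]
for almost every $s$. In the time $\log s$ it is a gradient curve of the semiconcave function $h$, so it exists and is unique; see \cite{ACNS,Pe}. When $N$ is a point, $\xi\mapsto\gamma_\xi(1)$ is the gradient exponential map of Perelman and Petrunin \cite[Section~3]{Pe}. Define
\[
\Phi(\xi):=\int_0^\infty\frac{h(\gamma_\xi(s))}{s^2}\,ds.
\]
Since $\gamma_{t\xi}(s)=\gamma_\xi(ts)$, the function $\Phi$ is positively homogeneous of degree one. Since $h(\gamma_\xi(s))=\frac12s^2\|\xi\|^2$ for $s\|\xi\|\leq\delta$ and $h$ is bounded, we have
\begin{equation}\label{eq:Phi}
\tfrac12\delta\|\xi\|\leq\Phi(\xi)\leq C\|\xi\|.
\end{equation}
We give $TN^\perp$ the volume $d\xi\,d\vol_N$. Then $\{\Phi\leq1\}$ has positive finite volume.

\begin{theorem}\label{th:asymptotic}
Suppose that $M$ is compact and $T>0$. Then
\[
\lim_{\lambda\uparrow\infty}\frac1{(T\log\lambda)^k}\int_M\hE^{x,T}[W^2;\,W\leq\lambda]\,dx=\vol\{\xi\in TN^\perp:\Phi(\xi)\leq1\}.
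\]
\end{theorem}

\begin{proof}
Set $\eta:=\delta^2/8$ and $\epsilon:=\eta/\log\lambda$. By Lemma \ref{lem:late}, the paths which do not stay in $O$ during $[T-\epsilon,T)$ contribute at most $C\lambda^2e^{-\delta^2/(4\epsilon)}=C$ to the integral. By the Markov property and Theorem \ref{th:duality}, the other paths contribute
\begin{equation}\label{eq:mainterm}
\left(\frac T\epsilon\right)^k\int_O\check\E^{y,\epsilon}\otimes\hE^{y,\epsilon}\left[W^2;\,\Omega_O,\ \epsilon S+\epsilon\log W\leq\eta\right]dy,
\end{equation}
where $S$ refers to the first factor while $W$ and $\Omega_O$ refer to the second. Fix $y=\exp\xi$ with $\|\xi\|<\delta$ and let $\epsilon\downarrow0$.

Under $\hP^{y,\epsilon}$, the process $h(X_t)-h(y)$ is at most $Ct$ plus a martingale with quadratic variation at most $Ct$. So $\hP^{y,\epsilon}(\Omega_O)\to1$, and \eqref{eq:tube} shows that $W^2\to\Theta(y)^{-1}$ in probability. By Lemma \ref{lem:tube} and Fatou's lemma, $\one_{\Omega_O}W^2$ is bounded in $L^2$, uniformly in $y$ and $\epsilon$.

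Under $\check\Pb^{y,\epsilon}$, the stochastic integral in \eqref{eq:S} is the sum of $\int_\epsilon^T2h(Y_u)u^{-2}du$ and a centred variable with variance at most $C/\epsilon$. Therefore
\[
\epsilon S=h(y)+\int_1^{T/\epsilon}\frac{h(Y_{\epsilon s})}{s^2}\,ds+o(1)
\]
in probability. Lemma \ref{lem:noise}, with $a=1$ and $w=0$, shows that $Y_{\epsilon s}\to\gamma_\xi(s)$ in probability for each $s\geq1$. Since $h$ is bounded and $h(y)=\int_0^1h(\gamma_\xi(s))s^{-2}ds$, we conclude that $\epsilon S\to\Phi(\xi)$ in probability.

The set $\{\Phi=\eta\}$ is null, by homogeneity, and $\Theta(y)^{-1}dy=d\xi\,d\vol_N$. By dominated convergence, the integral in \eqref{eq:mainterm} therefore tends to the volume of $\{\|\xi\|<\delta,\ \Phi(\xi)\leq\eta\}$. The first constraint is redundant, by \eqref{eq:Phi}, so this volume is $\eta^k\vol\{\Phi\leq1\}$. Since $T\eta/\epsilon=T\log\lambda$, the result follows.
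\end{proof}

\begin{example}
Suppose that $N$ is a point of the unit sphere $\mathbb S^m$. Then $\gamma_\xi$ follows a great circle to the antipode and stops there, so $\Phi(\xi)=\pi\|\xi\|$. The limit in Theorem \ref{th:asymptotic} is the volume of the ball of radius $1/\pi$ in $\mathbb R^m$. For $m\geq2$ the cut locus is polar, so the second moment diverges even though $\mathbf L$ vanishes.
\end{example}

\begin{theorem}\label{th:pointwise}
Suppose that $M$ is compact, $x\in M$ and $T>0$. Then $U(\lambda):=\hE^{x,T}[W^2;\,W\leq\lambda]$ is slowly varying at infinity and
\[
c(\log\lambda)^k\leq U(\lambda)\leq C(\log\lambda)^k
\]
for all large $\lambda$. In particular, for $p>0$ we have $\hE^{x,T}[W^p]<\infty$ if and only if $p<2$.
\end{theorem}

\begin{proof}
Set $f_\lambda(y):=\hE^{y,T/2}[W^2;\,W\leq\lambda]$, which is bounded in $y$ and non-decreasing in $\lambda$. By Theorem \ref{th:asymptotic}, the ratio $\int_Mf_\lambda\,dy/(\log\lambda)^k$ has a positive finite limit. Write $\omega:=W_{T/2}$, so that $\omega\geq c_0>0$ by \eqref{eq:crude}. The Markov property gives
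\[
U(\lambda)=\hE^{x,T}\left[\omega^2f_{\lambda/\omega}(X_{T/2})\right].
\]
For measurable $f\geq0$ and $R>0$ we have
\[
c\int_Mf\,dy\leq\hE^{x,T}[\omega^2f(X_{T/2})]\leq C\int_Mf\,dy,\qquad
\hE^{x,T}[\omega^2f(X_{T/2});\,\omega>R]\leq\frac CR\int_Mf\,dy.
\]
The lower bound follows from \eqref{eq:girsanov} and the positivity of $p^M_{T/2}$. The upper bounds follow from Lemma \ref{lem:transfer} with $p=2$ and $p=3$. Consequently, for $R>c_0$,
\[
\left(c-\frac CR\right)\int_Mf_{\lambda/R}\,dy\leq U(\lambda)\leq C\int_Mf_{\lambda/c_0}\,dy,
\]
and fixing a large $R$ gives the two-sided estimate. In the same way,
\[
U(2\lambda)-U(\lambda)\leq C\int_M(f_{2\lambda/c_0}-f_{\lambda/R})\,dy+\frac CR\int_Mf_{2\lambda/c_0}\,dy.
\]
Dividing by $(\log\lambda)^k$ and letting first $\lambda$ and then $R$ tend to infinity shows that $U(2\lambda)/U(\lambda)\to1$. Since $U$ is monotone, it is slowly varying. The last assertion follows from the lower bound on $U$ and Proposition \ref{prop:growth}.
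\end{proof}

\subsection{Further Applications}\label{ss:apps}

Averages of the weight are used in geometric statistics to approximate heat kernels, as in \cite{JS1}. By Theorem \ref{th:pointwise}, the classical central limit theorem never applies to exact samples of $W$ on a compact manifold. The same theorem supplies its replacement.

\begin{corollary}
Suppose that $M$ is compact and that $W^{(1)},W^{(2)},\ldots$ are independent copies of $W$ under $\hP^{x,T}$. Then there exist numbers $s_j$, satisfying $c(\log j)^k/j\leq s_j^2\leq C(\log j)^k/j$ for large $j$, such that
\[
\frac1{s_j}\left(\frac{q_T(x)}j\sum_{i=1}^jW^{(i)}-p^M_T(x,N)\right)
\]
converges in law to a standard normal variable.
\end{corollary}

\begin{proof}
Since $U$ is slowly varying and unbounded, the centred partial sums divided by $b_j$ are asymptotically standard normal, where $b_j\to\infty$ is chosen so that $jU(b_j)/b_j^2\to1$; see \cite[Section~XVII.5]{Fe}. By Theorem \ref{th:pointwise}, $b_j^2$ is comparable to $j(\log j)^k$. The mean is given by Theorem \ref{th:formula}, so we may take $s_j:=q_T(x)b_j/j$.
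\end{proof}

Thus, on every compact manifold, the error exceeds the usual order $j^{-1/2}$ by a factor of order $(\log j)^{k/2}$, whose exponent depends only on the codimension of $N$.

\end{document}
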